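\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\Sym{{\rm Sym}}
\def\Irr{{\rm Irr}}
\def\GL{{\rm GL}}\def\GU{{\rm GU}}\def\PSL{{\rm PSL}}\def\Sz{{\rm Sz}}
\def\FF{\mathbb F}\def\ZZ{\mathbb Z}\def\EE{\mathbb E}
\def\bG{{\bf G}}\def\bT{{\bf T}}\def\bS{{\bf S}}\def\bC{{\bf C}}
\def\cT{\mathcal T}\def\cP{\mathcal P}\def\cD{\mathcal D}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title{Intersecting subsets in finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G\le\Sym(\Omega)$ be quasiprimitive, and let $S\subseteq G$ be a set of permutations any two of which agree at some point.
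Li, Pantangi, Song and Xie conjectured that $|S|=O(|G_\omega||\Omega|^{1/2})$, and proved this for the Suzuki groups.
We prove the conjecture for all almost simple groups of Lie type of bounded rank, in the stronger form $|S|=O(|G_\omega||\Omega|_p)$, where $p$ is the defining characteristic.
With no restriction on the rank, we show that $|S|\le|G_\omega||\Omega|^{1/2+o(1)}$ whenever the socle of $G$ is a power of a simple group $L$ of Lie type and $|L|\to\infty$.
The exponent $1/2$ is best possible.
We also show that the full conjecture is equivalent to the inequality $|S|\le|G_\omega||\Omega|^{1/2}$ for simple groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G\le\Sym(\Omega)$ be a finite transitive group, and let $\omega\in\Omega$.

\begin{definition}
A subset $S\subseteq G$ is {\it intersecting} if $xy^{-1}$ has a fixed point for all $x,y\in S$.
Following \cite{LPSX}, we put
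\[\rho(G/\Omega)=\max_S\frac{|S|}{|G_\omega|\sqrt{|\Omega|}},\]
where $S$ runs over the intersecting subsets of $G$.
\end{definition}

The stabilizer $G_\omega$ is intersecting, and theorems of Erd\H{o}s--Ko--Rado type say that, for certain actions, no intersecting subset is larger.
This holds for $2$-transitive groups \cite{MST}.
It also holds for $\GL(n,q)$ on linearly independent $t$-tuples \cite{EKL,ES,KLS} and on $t$-subspaces \cite{ES}, when $n$ is large compared with $t$.
For arbitrary actions the known bounds are much weaker.
One has $|S|\le|G|/3$ if $|\Omega|\ge3$ \cite{MRS}, and it follows from \cite{FPS} that $|S|=o(|G|)$ for quasiprimitive groups of growing degree.
We refer to \cite{Harper} for a recent survey.

Li, Pantangi, Song and Xie proposed the following bound.

\begin{conjecture}[\cite{LPSX}]\label{conj}
The numbers $\rho(G/\Omega)$ are bounded as $G\le\Sym(\Omega)$ runs over the finite quasiprimitive groups.
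\end{conjecture}

They proved that $\rho(G/\Omega)<\sqrt2/2$ for all transitive actions of $G=\Sz(q)$, working through the subgroups of $G$ with its character table, and they asked whether $\sqrt2/2$ is the right constant asymptotically.
Our first observation is that the conjecture is a statement about simple groups in which no constant can be lost.

\begin{proposition}\label{prop:reduction}
The following statements are equivalent:
\begin{enumerate}[{\rm(1)}]
\item Conjecture~$\ref{conj}$ is true;
\item $\rho(L/\Delta)\le1$ for every transitive nonabelian simple group $L\le\Sym(\Delta)$;
\item $\rho(G/\Omega)\le1$ for every quasiprimitive group $G\le\Sym(\Omega)$.
\end{enumerate}
\end{proposition}

Our main results concern groups of Lie type, with arbitrary point stabilizers.
By the {\it rank} of such a group we mean the rank of the ambient algebraic group.
We write $n_p$ for the $p$-part of an integer $n$, and $n_{p'}=n/n_p$.

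\begin{theorem}\label{thm:bounded}
For each $r$ there is a constant $C_r$ with the following property.
Let $G\le\Sym(\Omega)$ be a quasiprimitive almost simple group whose socle is of Lie type, of rank $r$ and characteristic $p$.
Then
\begin{enumerate}[{\rm(i)}]
\item $|S|\le C_r|G_\omega||\Omega|_p$ for every intersecting subset $S$, and
\item $\rho(G/\Omega)\le C_r$.
\end{enumerate}
\end{theorem}

Thus Conjecture~\ref{conj} holds for all almost simple exceptional groups, and for almost simple classical groups of any fixed dimension.
Part~(i) often gives much more than the conjecture.
For example, in an action on the cosets of a parabolic subgroup it gives the Erd\H{o}s--Ko--Rado bound up to the factor $C_r$.

The next theorem gives the conjectured exponent uniformly in the rank and in the number of simple factors of the socle.

\begin{theorem}\label{thm:all}
For each $\varepsilon>0$ there is an integer $N$ with the following property.
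Let $G\le\Sym(\Omega)$ be quasiprimitive with socle $L^\ell$, where $\ell\ge1$ and $L$ is a simple group of Lie type in characteristic $p$ with $|L|>N$.
Then every intersecting subset $S$ of $G$ satisfies
\[|S|\le|G_\omega||\Omega|_p|\Omega|^{\varepsilon}\qquad\text{and}\qquad|S|\le|G_\omega||\Omega|^{\frac12+\varepsilon}.\]
\end{theorem}

An example from \cite{LPSX} shows that the exponent $1/2$ cannot be lowered.
Let $\PSL(2,2^e)$ act on the $2^{e-1}(2^e+1)$ cosets of a dihedral subgroup of order $2(2^e-1)$.
Then a Borel subgroup is intersecting, and its order is exactly $|G_\omega||\Omega|_2$.

These results do not settle Conjecture~\ref{conj} in full.
We do not treat alternating groups, and we do not show that $C_r$ can be chosen independently of $r$.
In particular, we do not obtain the constant $1$ of Proposition~\ref{prop:reduction}, or the constant $\sqrt2/2$ known for $\Sz(q)$.

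The proofs start from Delsarte's linear programming bound \cite{Delsarte}, which writes $|G|/|S|$ as a nonnegative combination of character degrees.
We replace the degrees by degree polynomials and insert suitable random weights.
The resulting polynomial has constant term $1$ on average, and the intersecting condition forces it to vanish at many roots of unity.
Jensen's formula then shows that $|G|/|S|$ is large.

The paper is arranged as follows.
Section~\ref{sec:general} contains general lemmas and the proof of Proposition~\ref{prop:reduction}.
The main inequality is established in Section~\ref{sec:DL}.
From it we deduce Theorem~\ref{thm:bounded} in Section~\ref{sec:bounded} and Theorem~\ref{thm:all} in Section~\ref{sec:classical}.

\section{Direct products and intersecting subsets}\label{sec:general}

For a subgroup $H$ of a finite group $G$, let $H^G$ denote the union of the conjugates of $H$, and put
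\[\mu(G,H)=\max\{|S|/|G|\ :\ S\subseteq G,\ SS^{-1}\subseteq H^G\}.\]
Thus $\rho(G/\Omega)=\mu(G,G_\omega)\sqrt{|\Omega|}$.
If $Z\le H$ is normal in $G$, then $H^G$ is a union of cosets of $Z$, and so $\mu(G,H)=\mu(G/Z,H/Z)$.

\begin{lemma}\label{lem:product}
Suppose that $G\le\Sym(\Omega)$ has a transitive subgroup $M=L_1\times\dots\times L_\ell$.
Then there are subgroups $H_i\le L_i$ such that
\[|\Omega|=\prod_{i=1}^\ell|L_i:H_i|\qquad\text{and}\qquad\mu(G,G_\omega)\le\prod_{i=1}^\ell\mu(L_i,H_i).\]
\end{lemma}

\begin{proof}
If $S\subseteq G$ is intersecting, then so is $Sg^{-1}\cap M$ for each $g\in G$.
Hence $\mu(G,G_\omega)\le\mu(M,M_\omega)$.

Now let $H\le A\times B$, let $H_A=H\cap A$, and let $H_B$ be the projection of $H$ to $B$, so that $|H|=|H_A||H_B|$.
Let $S\subseteq A\times B$ have all its ratios conjugate into $H$.
The projection of $S$ to $B$ has all its ratios conjugate into $H_B$.
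The ratio of two elements in one fibre of this projection lies in $A$, and so is $A$-conjugate into $H_A$.
Therefore $\mu(A\times B,H)\le\mu(A,H_A)\mu(B,H_B)$, and the lemma follows by induction on $\ell$.
\end{proof}

\subsection*{Proof of Proposition~\ref{prop:reduction}}
Assume (1), and let $S$ be a largest intersecting subset of a transitive nonabelian simple group $L\le\Sym(\Delta)$.
As in \cite{LPSX}, consider $G=L\wr\ZZ_\ell$ in product action on $\Delta^\ell$.
Its unique minimal normal subgroup $L^\ell$ is transitive, so $G$ is quasiprimitive.
Since $S^\ell$ is intersecting, $\rho(G/\Delta^\ell)\ge\rho(L/\Delta)^\ell/\ell$.
Letting $\ell\to\infty$ gives (2).

Assume (2), and apply Lemma~\ref{lem:product} to a minimal normal subgroup of a quasiprimitive group $G$, written as a product of simple groups $L_i$.
We have $\mu(L_i,H_i)\le|L_i:H_i|^{-1/2}$.
Indeed, this is clear if $H_i=L_i$ or $L_i$ has prime order, and otherwise it is (2).
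This proves (3), which clearly implies (1).
\qed

\medskip
We record two known facts for later use.
The first is the form in which we use Delsarte's bound.

\begin{lemma}\label{lem:delsarte}
Let $H\le G$.
There is a class function $f$ on $G$, vanishing outside $H^G$, such that $f(1)=\mu(G,H)^{-1}$, $\langle f,1_G\rangle=1$, and $\langle f,\chi\rangle\ge0$ for all $\chi\in\Irr(G)$.
\end{lemma}

\begin{proof}
Let $S$ attain $\mu(G,H)$, and put
\[f(g)=|S|^{-2}\,\bigl|\{(x,y,u)\in S\times S\times G:(xy^{-1})^u=g\}\bigr|.\]
Then $f(1)=|G|/|S|$ and $\langle f,\chi\rangle=|S|^{-2}\sum_{x,y\in S}\overline{\chi(xy^{-1})}={\rm tr}(BB^*)$, where $B$ is the average over $S$ of a unitary representation affording $\overline\chi$.
\end{proof}

\begin{lemma}\label{lem:classes}
For any set $\pi$ of primes, a finite group $H$ has at most $|H|_\pi$ conjugacy classes of $\pi$-elements.
\end{lemma}

\begin{proof}
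We may assume that $\pi$ is finite and nonempty; let $l\in\pi$.
A class of $\pi$-elements is determined by the class of its $l$-part, with representative $x$ say, and a class of $(\pi\setminus\{l\})$-elements of $C_H(x)$.
There are at most $|H|_l$ choices for the former by Sylow's theorem, and at most $|H|_{\pi\setminus\{l\}}$ for the latter by induction.
\end{proof}

\section{An upper bound from Deligne--Lusztig characters}\label{sec:DL}

We first collect the properties of groups of Lie type that we need; see \cite{Carter,GM,MT}.
From now on, except in the proofs of the two theorems, $G=\bG^F$, where $\bG$ is a simply connected simple algebraic group of rank $r$ in characteristic $p$, with Weyl group $W$, and $F$ is a Steinberg endomorphism.
On the real span of the characters of a maximally split torus, $F$ acts as $q\phi$, where $\phi$ has finite order and $q>1$.
For the Suzuki and Ree groups, $q^2$ is an odd power of $p$.
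We assume that $q\ge2$.
All but finitely many simple groups of Lie type have the form $G/Z(G)$.

\subsection{Tori and degree polynomials}\

Let $\cT$ be a set of representatives for the $G$-classes of $F$-stable maximal tori $\bT$.
We write $T=\bT^F$, and by abuse of notation $T\in\cT$.
Let $c_T$ be the proportion of elements $w\in W$ such that $\bT$ has type $w$, and for such $w$ put
\[\tau_T(z)=\det(1-zw\phi).\]
Let $\Pi(z)=\prod_{i=1}^r(1-\epsilon_iz^{d_i})$, where the $d_i$ are the degrees of $W$ and the $\epsilon_i$ are the eigenvalues of $\phi$ on the basic invariants.
Then $\tau_T$ divides $\Pi$, and
\[|T|=|\tau_T(q)|,\qquad|G|_{p'}=|\Pi(q)|,\qquad|G|_p=q^{\deg\Pi-r}.\]

There is a set $\cP$ of pairwise coprime monic polynomials $\Psi$, whose zeros are roots of unity and whose values $\Psi(q)$ are positive integers, such that
\[\Pi=\pm\prod_{\Psi\in\cP}\Psi^{a(\Psi)}\qquad\text{and}\qquad\tau_T=\pm\prod_{\Psi\in\cP}\Psi^{a(\Psi,T)}\quad(T\in\cT).\]
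We take $\cP$ to be the set of cyclotomic polynomials $\Phi_d$ dividing $\Pi$, except for the Suzuki and Ree groups, where we take
\[\begin{array}{ll}
{}^2B_2:& z^2-1,\quad z^2\pm\sqrt2z+1;\\
{}^2G_2:& z^2\pm1,\quad z^2\pm\sqrt3z+1;\\
{}^2F_4:& z^2\pm1,\quad z^2\pm\sqrt2z+1,\quad z^4-z^2+1,\quad z^4+z^2+1\pm\sqrt2(z^3+z).
\end{array}\]

Let $\bG^*$ be the dual group, with finite group of fixed points $G^*$.
The duals of the tori in $\cT$ represent the $G^*$-classes of $F$-stable maximal tori of $\bG^*$, and duality gives isomorphisms $T^*\to\Irr(T)$, $s\mapsto\hat s$.
Write $R_T(s)$ for the Deligne--Lusztig character attached to $(\bT,\hat s)$.
The following facts are due to Deligne and Lusztig; see \cite[Chapter~7]{Carter} and \cite[Chapter~2]{GM}.

\begin{enumerate}[(DL1)]
\item For each $\chi\in\Irr(G)$ there is a semisimple element $s_\chi\in G^*$ such that $\langle R_T(s),\chi\rangle=0$ unless $s$ is $G^*$-conjugate to $s_\chi$.
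These multiplicities are integers of absolute value at most $|W|^{1/2}$.
\item $1_G=\sum_{T\in\cT}c_TR_T(1)$.
\item $R_T(s)(g)=\sum_{t\in T}\gamma_T(g,t)\hat s(t)$, where $\gamma_T(g,t)$ does not depend on $s$, and is zero unless $t$ is $G$-conjugate to the semisimple part of $g$.
\item The {\it degree polynomial}
\[D_\chi(z)=\sum_{T\in\cT}c_T\sum_{s\in T^*}\langle R_T(s),\chi\rangle\frac{\Pi(z)}{\tau_T(z)}\]
satisfies $D_\chi(q)=\chi(1)$.
\end{enumerate}

\subsection{The main inequality}\

For a set $\pi$ of primes, $T_\pi$ denotes the Hall $\pi$-subgroup of the abelian group $T$.

\begin{definition}\label{def:control}
A set $\pi$ of primes different from $p$ is {\it $b$-controlled} if the following hold.
\begin{enumerate}[{\rm(i)}]
\item Each conjugacy class of $G$ meets each $T_\pi$ in at most $b$ elements.
\item There are a group $\Gamma$ with $G^*\le\Gamma\le\bG^*$, a finite abelian subgroup $A\le\Gamma$, and a group $V$ of at most $b$ automorphisms of $A$, such that each $T^*_\pi$ is $\Gamma$-conjugate to a subgroup of $A$, and any two $\Gamma$-conjugate elements of $A$ lie in the same $V$-orbit.
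\end{enumerate}
\end{definition}

Every set of primes different from $p$ is $|W|$-controlled.
Indeed, conjugate elements of a maximal torus are conjugate under its Weyl group.
This gives (i), and in (ii) we take $\Gamma=\bG^*$ and let $A$ be a sufficiently large finite $W$-invariant subgroup of a maximal torus.

\begin{proposition}\label{prop:main}
Let $\cD\subseteq\cP$, and let $\pi(\Psi)$, for $\Psi\in\cD$, be pairwise disjoint $b$-controlled sets of primes with union $\pi$.
Put
\[Q_\Psi=\min\{q^{\deg\Psi},\ \Psi(q)_{\pi(\Psi)}\}.\]
Suppose that $|D_\chi(z)|\le K\chi(1)$ whenever $|z|=q$ and $s_\chi$ is a $\pi$-element.
Then every subgroup $H\le G$ satisfies
\[\mu(G,H)\le K\prod_{\Psi\in\cD}\frac{b^2\,|\cT|\,|H|_{\pi(\Psi)}}{Q_\Psi^{a(\Psi)}}.\]
\end{proposition}

\begin{proof}
Let $f$ be as in Lemma~\ref{lem:delsarte}.
For $T\in\cT$ and $t\in T$, put
\[f_T(t)=\sum_{s\in T^*}\langle f,R_T(s)\rangle\,\hat s(t).\]
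By (DL3) and the orthogonality relations in $T$,
\[f_T(t)=\frac{|T|}{|G|}\sum_{g\in G}f(g)\overline{\gamma_T(g,t)}.\]
The semisimple part of $g$ is a power of $g$, and $H^G$ is closed under taking powers.
Hence
\begin{equation}\label{e:support}
f_T(t)=0\quad\text{for }t\notin H^G.
\end{equation}

\subsubsection*{Step 1. Random weights}
For $\Psi\in\cD$, let $\Gamma_\Psi$, $A_\Psi$ and $V_\Psi$ be as in Definition~\ref{def:control} for the set $\pi(\Psi)$.
Choose characters $\xi_\Psi\in\Irr(A_\Psi)$ independently and uniformly at random, and write $\EE$ for expectation with respect to this choice.
A $\pi(\Psi)$-element $s\in G^*$ has a $\Gamma_\Psi$-conjugate $s'\in A_\Psi$, and
\[\beta_\Psi(s)=\frac1{|V_\Psi|}\sum_{v\in V_\Psi}\xi_\Psi(v(s'))\]
does not depend on the choice of $s'$.
For a semisimple element $s\in G^*$, put $\beta(s)=\prod_{\Psi\in\cD}\beta_\Psi(s_{\pi(\Psi)})$ if $s$ is a $\pi$-element, and $\beta(s)=0$ otherwise.
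Then $\beta$ is constant on $G^*$-classes, and $|\beta|\le1$.

For each $T$ and $\Psi$, fix an embedding $\iota:T^*_{\pi(\Psi)}\to A_\Psi$ given by conjugation in $\Gamma_\Psi$.
For $v\in V_\Psi$ there is a unique element $t(\Psi,T,v)\in T_{\pi(\Psi)}$ such that
\[\xi_\Psi(v(\iota(s)))=\hat s\bigl(t(\Psi,T,v)\bigr)\quad\text{for all }s\in T^*_{\pi(\Psi)}.\]
This random element depends only on $\xi_\Psi$.
It is uniformly distributed on $T_{\pi(\Psi)}$, because $v\circ\iota$ is injective.

By construction, for $s\in T^*$ the number $\beta(s)$ is the average of $\hat s(t)$ over the elements
\begin{equation}\label{e:t}
t=t'\prod_{\Psi\in\cD}t(\Psi,T,v_\Psi),\qquad t'\in T_{\pi'},\quad v_\Psi\in V_\Psi,
\end{equation}
counted with multiplicity.
Consequently
\[m_T=\sum_{s\in T^*}\beta(s)\langle f,R_T(s)\rangle\]
is the average of $f_T$ over the elements \eqref{e:t}.
Averaging also over the $\xi_\Psi$ makes $t$ uniform on $T$, so
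\begin{equation}\label{e:mean}
\EE\,m_T=\langle f,R_T(1)\rangle.
\end{equation}
Moreover, each factor in \eqref{e:t} is a power of $t$, so \eqref{e:support} gives, for every $\Psi\in\cD$,
\begin{equation}\label{e:hit}
m_T\ne0\quad\Longrightarrow\quad t(\Psi,T,v)\in H^G\ \text{ for some }v\in V_\Psi.
\end{equation}

\subsubsection*{Step 2. A polynomial with many zeros}
Put
\[P(z)=\sum_{\chi\in\Irr(G)}\langle f,\chi\rangle\,\beta(s_\chi)\,D_\chi(z).\]
Since $\langle f,\chi\rangle\ge0$, we have $|P(z)|\le Kf(1)$ for $|z|=q$.
By (DL1) and (DL4),
\begin{equation}\label{e:P}
P(z)=\sum_{T\in\cT}c_T\,m_T\,\frac{\Pi(z)}{\tau_T(z)}.
\end{equation}
As $\Pi(0)=\tau_T(0)=1$, it follows from \eqref{e:mean} and (DL2) that $\EE\,P(0)=\langle f,1_G\rangle=1$.

For $\Psi\in\cD$, define
\[Y_\Psi=\sum Q_\Psi^{\,a(\Psi,T)-a(\Psi)},\]
the sum being over the pairs $(T,v)\in\cT\times V_\Psi$ with $t(\Psi,T,v)\in H^G$.
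We claim that
\begin{equation}\label{e:jensen}
|P(0)|\le Kf(1)\prod_{\Psi\in\cD}Y_\Psi.
\end{equation}
We may assume that $P(0)\ne0$.
Let $e(\Psi)$ be the largest value of $a(\Psi,T)$ among the tori with $m_T\ne0$.
By \eqref{e:P}, $P$ is divisible by $\prod_{\Psi\in\cD}\Psi^{a(\Psi)-e(\Psi)}$, all of whose zeros have modulus $1$.
Jensen's formula on the disc $|z|\le q$ gives
\[|P(0)|\prod_{\Psi\in\cD}q^{(a(\Psi)-e(\Psi))\deg\Psi}\le\max_{|z|=q}|P(z)|\le Kf(1).\]
On the other hand, \eqref{e:hit} and $Q_\Psi\le q^{\deg\Psi}$ give
\[Y_\Psi\ge Q_\Psi^{\,e(\Psi)-a(\Psi)}\ge q^{-(a(\Psi)-e(\Psi))\deg\Psi}.\]
This proves \eqref{e:jensen}.

\subsubsection*{Step 3. Taking expectations}
By Lemma~\ref{lem:classes} and Definition~\ref{def:control}(i), at most $b|H|_{\pi(\Psi)}$ elements of $T_{\pi(\Psi)}$ lie in $H^G$.
Also $|T_{\pi(\Psi)}|\ge Q_\Psi^{a(\Psi,T)}$.
So $t(\Psi,T,v)$ lies in $H^G$ with probability at most $b|H|_{\pi(\Psi)}Q_\Psi^{-a(\Psi,T)}$, whence
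\[\EE\,Y_\Psi\le b^2\,|\cT|\,|H|_{\pi(\Psi)}\,Q_\Psi^{-a(\Psi)}.\]
The $Y_\Psi$ are independent, since $Y_\Psi$ depends only on $\xi_\Psi$.
Therefore
\[1\le\EE\,|P(0)|\le Kf(1)\prod_{\Psi\in\cD}\EE\,Y_\Psi.\]
As $f(1)=\mu(G,H)^{-1}$, the proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:bounded}}\label{sec:bounded}

We first bound $\mu(G,H)$ in terms of the $p'$-part of the index, and then compare the $p'$-part with the $p$-part.

\begin{lemma}\label{lem:bounded}
For all $H\le G$, the number $\mu(G,H)\,|G:H|_{p'}$ is bounded in terms of $r$.
\end{lemma}

\begin{proof}
In this proof, `bounded' means bounded in terms of $r$.
There are finitely many possibilities for $(W,\phi)$, so $|\cT|$, $|\cP|$ and the $a(\Psi)$ are bounded.

At most $|W|$ elements of $T^*$ are conjugate to $s_\chi$.
By (DL1), the sums $\sum_{s\in T^*}\langle R_T(s),\chi\rangle$ are bounded integers, so $D_\chi$ lies in a finite set of polynomials depending only on $r$.
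For a fixed polynomial $D$, the ratio of $\max_{|z|=q}|D(z)|$ to $\max\{1,|D(q)|\}$ is a bounded function of $q\ge2$.
Since $D_\chi(q)=\chi(1)\ge1$, the hypothesis of Proposition~\ref{prop:main} holds for all $\chi$ with $K$ bounded.

Take $\cD=\cP$ and $b=|W|$.
Assign each prime $l$ dividing $|G|_{p'}$ to one $\Psi\in\cP$ for which $\Psi(q)_l$ is largest, and let $\pi(\Psi)$ be the set of primes assigned to $\Psi$.
Then $\Psi(q)/\Psi(q)_{\pi(\Psi)}$ divides $\prod_{\Psi'\ne\Psi}\gcd(\Psi(q),\Psi'(q))$.
Each of these greatest common divisors is bounded, because it divides the nonzero resultant of $\Psi$ and $\Psi'$ (in $\ZZ[\sqrt p]$, for the Suzuki and Ree groups).
Also $\Psi(q)\le(2q)^{\deg\Psi}$.
Hence $\Psi(q)/Q_\Psi$ is bounded.
Finally,
\[\prod_{\Psi\in\cP}|H|_{\pi(\Psi)}=|H|_{p'}\qquad\text{and}\qquad\prod_{\Psi\in\cP}\Psi(q)^{a(\Psi)}=|G|_{p'},\]
so the lemma follows from Proposition~\ref{prop:main}.
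\end{proof}

The following theorem is due to Larsen and Pink \cite{LP}; the explicit bound is that of Collins \cite{Collins}.

\begin{theorem}\label{thm:LP}
Let $n\ge71$.
A finite subgroup $H$ of $\GL(n,\overline\FF_p)$ has normal subgroups $H_3\le H_2\le H_1$ such that $H_3$ is a $p$-group, $H_2/H_3$ is an abelian $p'$-group, $H_1/H_2$ is a direct product of simple groups of Lie type in characteristic $p$, and $|H:H_1|\le(n+2)!$.
\end{theorem}

For a finite group $X$, put $\delta(X)=|X|_{p'}/|X|_p$.
This function is multiplicative on extensions, and
\begin{equation}\label{e:delta}
\frac{|G:H|_p}{|G:H|_{p'}}=\frac{\delta(H)}{\delta(G)},\qquad\frac{q^r}2\le\delta(G)\le q^r,
\end{equation}
where the inequalities are read off from the order formulas.
From now on, all implied constants are absolute.

\begin{lemma}\label{lem:ppart}
If $Z(G)\le H\le G$, then $|G:H|_p\le(2r)^{O(r)}|G:H|_{p'}$.
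\end{lemma}

\begin{proof}
We first show that each simple group $X$ of Lie type in characteristic $p$ has an abelian $p'$-subgroup of order at least $\delta(X)$.
For the derived groups of $B_2(2)$, $G_2(2)$, ${}^2G_2(3)$ and ${}^2F_4(2)$, take subgroups of order $9$, $7$, $7$ and $13$, respectively.
Otherwise we may use our standing notation and suppose that $X=G/Z(G)$.
The positive exterior powers of the reflection representation of $W$ have no nonzero invariants, so the average of $\det(q-(w\phi)^{-1})$ over $w\in W$ is $q^r$.
These determinants are the orders of the maximal tori.
Thus some $T$ has $|T|\ge q^r\ge\delta(G)$, and $T/Z(G)$ is as required.

Now let $G$ and $H$ be as in the statement.
The group $G$ has a representation over $\overline\FF_p$ of degree $n$, with $71\le n=O(r)$, whose kernel $Z$ is central.
Put $J=(n+2)!$, and let $H_3\le H_2\le H_1$ be the subgroups of $H/Z$ given by Theorem~\ref{thm:LP}.
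By the first paragraph, $H_1/H_2$ has a $p'$-subgroup of order at least $\delta(H_1/H_2)$.
Its preimage in $H_1$ splits over $H_3$ by the Schur--Zassenhaus theorem.
Thus $H/Z$ has a $p'$-subgroup $M$ with
\[|M|\ge\delta(H_1)\ge\delta(H/Z)/J.\]
By Theorem~\ref{thm:LP} again, $M$ has an abelian subgroup of index at most $J$.
The preimage $M_0$ of this subgroup in $G$ is a nilpotent $p'$-group, and $\delta(H)\le J^2|M_0|$.

A nilpotent $p'$-subgroup of $G$ normalizes an $F$-stable maximal torus \cite[II.5.16]{SS}, so $|M_0|\le|W|(q+1)^r$.
By \eqref{e:delta},
\[|G:H|_p/|G:H|_{p'}\le2^{r+1}J^2|W|=(2r)^{O(r)}.\qedhere\]
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:bounded}}
The socle $L$ is transitive, so $\mu(G,G_\omega)\le\mu(L,L_\omega)$, as in the proof of Lemma~\ref{lem:product}.
By enlarging $C_r$ we may ignore finitely many groups $L$, and so assume that $L=\bG^F/Z(\bG^F)$.
Apply Lemmas~\ref{lem:bounded} and~\ref{lem:ppart} to the preimage of $L_\omega$ in $\bG^F$.
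We obtain a constant $C\ge1$, depending only on $r$, such that
\[\mu(G,G_\omega)\le C/|\Omega|_{p'}\qquad\text{and}\qquad|\Omega|\le C|\Omega|_{p'}^2.\]
The first inequality is part~(i).
Together they give $\rho(G/\Omega)\le C^{3/2}$, which is part~(ii).
\qed

\section{Intersecting subsets of classical groups}\label{sec:classical}

In this section we prove Theorem~\ref{thm:all}.
In the lemmas, $G$ is classical and $r$ is sufficiently large.
The symbol $o(1)$ refers to $r\to\infty$, uniformly in $q$ and $H$.
We shall apply Proposition~\ref{prop:main} only to the polynomials $\Phi_d$ with $d>2\sqrt r$, for which $b$ and $K$ are small.

\subsection{Primitive prime divisors}\

Let $\pi_d$ be the set of primes modulo which $q$ has order $d$.
A prime $l\in\pi_d$ exceeds $d$, and divides $\Phi_e(q)$ only if $e=dl^i$ for some $i\ge0$.
We also use the standard estimates
\begin{equation}\label{e:cyclo}
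\Phi_d(q)\le4q^{\deg\Phi_d},\qquad\Phi_d(q)\le d\,\Phi_d(q)_{\pi_d}\qquad(d>2).
\end{equation}

Here $\epsilon_i=\pm1$ and $d_i\le2r$, and no degree $d_i$ occurs more than twice.
So if $\Phi_d\in\cP$, then $d\le4r$ and $a(\Phi_d)\le8r/d$.
If $d>2\sqrt r$ and $l\in\pi_d$, then $dl>4r$, so $l$ divides no $\Phi_e(q)$ with $\Phi_e\in\cP$ and $e\ne d$.
Thus for $\Phi_d\in\cP$ with $d>2\sqrt r$,
\begin{equation}\label{e:hall}
|G|_{\pi_d}=\Phi_d(q)_{\pi_d}^{a(\Phi_d)}\qquad\text{and}\qquad|T|_{\pi_d}=\Phi_d(q)_{\pi_d}^{a(\Phi_d,T)}.
\end{equation}
The classes of maximal tori are labelled, at most two-to-one, by partitions or pairs of partitions of total size at most $r+1$.
Hence $|\cT|=2^{O(\sqrt r)}$.

\begin{lemma}\label{lem:control}
If $\Phi_d\in\cP$ and $d>2\sqrt r$, then $\pi_d$ is $(16r)^{4\sqrt r}$-controlled.
\end{lemma}

\begin{proof}
We use the Sylow theorems of Brou\'e and Malle, see \cite[Theorem~25.11]{MT}.
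A $\Phi_d$-torus is an $F$-stable torus whose order polynomial is a power of $\Phi_d$.
In a connected reductive group, the maximal $\Phi_d$-tori are conjugate under the group of $F$-fixed points, and their order polynomial is the full $\Phi_d$-part of that of the group.

Let $\bS$ be a maximal $\Phi_d$-torus of $\bG^*$, and take $\Gamma=G^*$ and $A=\bS^F$.
By \eqref{e:hall}, $T^*_{\pi_d}$ lies in the maximal $\Phi_d$-subtorus of $\bT^*$, and so is $G^*$-conjugate into $A$.
Suppose that $x,x^g\in A$ with $g\in G^*$.
Then $\bS$ and $g\bS g^{-1}$ are maximal $\Phi_d$-tori of $C^\circ_{\bG^*}(x)$, so they are conjugate under $C_{G^*}(x)$.
It follows that $x$ and $x^g$ are conjugate under $N_{G^*}(\bS)$.
We may therefore take $V$ to be the group induced on $A$ by the relative Weyl group $N_{G^*}(\bS)/C_{G^*}(\bS)$.
For classical groups the latter embeds in $\ZZ_{2d}\wr\Sym(a)$, where $a=a(\Phi_d)$; see \cite[\S3]{BMM} or \cite[\S3.5]{GM}.
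Hence $|V|\le(2da)^a\le(16r)^{4\sqrt r}$.

This proves condition~(ii) of Definition~\ref{def:control}.
The same argument in $\bG$ proves condition~(i).
\end{proof}

\begin{lemma}\label{lem:degree}
Let $\chi\in\Irr(G)$, and suppose that every prime divisor of the order of $s_\chi$ lies in $\bigcup_{d>2\sqrt r}\pi_d$.
Then $|D_\chi(z)|\le2^{O(\sqrt r)}\chi(1)$ for $|z|=q$.
\end{lemma}

\begin{proof}
Let $\bC=C^\circ_{\bG^*}(s_\chi)$, and let $\Pi_\bC$ be the analogue of $\Pi$ for $\bC$.
By Lusztig's Jordan decomposition \cite[\S2.6]{GM}, $D_\chi$ is a constant multiple of $\Pi\cdot D_\psi/\Pi_\bC$ for some unipotent character $\psi$ of $\bC^F$.

The order of $s_\chi$ is odd and coprime to $q^2-1$.
So $s_\chi$ lifts to an element of the same order in the corresponding general linear, general unitary, symplectic or special orthogonal group.
The centralizer of the lift is the product of a classical group on its fixed space and of groups $\GL(m_j,q^{e_j})$ or $\GU(m_j,q^{e_j})$, where $\sum m_je_j\le r+1$.
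It agrees with $\bC$ up to isogeny and a central torus of rank at most one.
Each $q^{2e_j}-1$ is divisible by a prime dividing the order of $s_\chi$.
Hence $e_j>\sqrt r$, and $\sum m_j=O(\sqrt r)$.

We now apply the hook formulas for unipotent degrees, see \cite{Olsson} and \cite[\S\S4.3--4.4]{GM}.
They express $D_\psi/\Pi_\bC$, factor by factor, as a monomial divided by a product of binomials $z^i\pm1$.
The factor indexed by $j$ contributes $m_j$ binomials.
The factor on the fixed space contributes one binomial of degree $i$ for each hook of length $i$ of a partition, or for each hook or cohook of length $i$ of a symbol.

Represent a partition by a $\beta$-set, regarded as a symbol with one row.
A hook or cohook of length $i$ is an entry $x\ge i$ of a row such that $x-i$ is missing from the same row or the other row, respectively.
The partitions involved have size $O(r)$, and the defect of the symbol is $O(\sqrt r)$.
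So the rows differ from a common interval $\{0,1,\dots,h\}$ in $O(\sqrt r)$ places, and there are $O(i+\sqrt r)$ hooks and cohooks of length $i$.

Thus $D_\chi$ is a monomial times a quotient of products of binomials $z^i\pm1$, in which each degree $i$ occurs $O(i+\sqrt r)$ times.
For $|z|=q\ge2$ this gives
\[\frac{|D_\chi(z)|}{D_\chi(q)}\le\prod_{i\ge1}\left(\frac{2^i+1}{2^i-1}\right)^{O(i+\sqrt r)}=2^{O(\sqrt r)}.\qedhere\]
\end{proof}

\subsection{The index of a subgroup}\

When $|G:H|$ is small, we need to know that few of the sets $\pi_d$ contribute to it.

\begin{lemma}\label{lem:index}
Let $Z(G)\le H<G$, and write $|G:H|=q^{kr}$ with $k$ real.
Then $k$ is bounded below by a positive absolute constant, and
\begin{enumerate}[{\rm(1)}]
\item $|G:H|_{p'}$ divides a product of at most $kr^{1/4}$ integers $q^i-1$ with $1\le i\le4r$;
\item $|G:H|_p\le|G:H|_{p'}\,|G:H|^{o(1)}$.
\end{enumerate}
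\end{lemma}

\begin{proof}
Suppose first that $k\ge r^{3/4}$.
Then (1) holds because $|G|_{p'}$ divides $\prod_{i=1}^r(q^{2d_i}-1)$, and (2) follows from Lemma~\ref{lem:ppart}.
So assume that $k<r^{3/4}$.

Divide the classical groups into three families: linear, unitary, and symplectic or orthogonal.
Let $X$ be a simple classical group with parameter $q$ and rank $r'\in[r/2,r]$, and let $M$ be a maximal subgroup of index at most $q^{r^{7/4}}$.
By Aschbacher's theorem, the orders of the geometric subgroups \cite[Chapter~4]{KL}, and Liebeck's bound for the other maximal subgroups \cite{Liebeck}, one of the following holds:
\begin{itemize}
\item $M$ is the stabilizer of a subspace, which outside the linear case is totally singular, nondegenerate, or a nonsingular $1$-space;
\item $q$ is even, $X$ is symplectic, and $M$ is an orthogonal group on the same space.
\end{itemize}
Indeed, all other maximal subgroups have index at least $q^{c_0r^2}$ for an absolute constant $c_0>0$.
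Let $u$ be the smaller of the dimension and codimension of the subspace in the first case, and let $u=1$ in the second.
The structure of $M$ is given in \cite[\S\S4.1, 4.8]{KL}.
We have $|X:M|\ge q^{cur}$ for an absolute constant $c>0$, so $u=O(r^{3/4})$.
Moreover, $M$ has a composition factor $X'$ which is a classical group in the same family as $X$, with parameter $q$ and rank in $[r'-2u,r']$, and
\[|M|_{p'}\le q^{O(u^2)}|X'|_{p'}.\]

Write $X'=A/B$ with $A$ subnormal in $M$.
For $U\le M$, let $U'$ be the image of $U\cap A$ in $X'$.
Then $|X':U'|\le|M:U|$.
Since $A$ is subnormal, $|U:U\cap A|$ divides $|M:A|$, and so $|U|/|U'|$ is an integer dividing $|M|/|X'|$.
Therefore
\[|X':U'|\le q^{-cur}|X:U|\qquad\text{and}\qquad|U|_{p'}\le q^{O(u^2)}|U'|_{p'}.\]

Start with $(X,U)=(G/Z(G),H/Z(G))$.
As long as $U\ne X$, choose a maximal subgroup $M\ge U$ and replace $(X,U)$ by $(X',U')$.
The values of $u$ which occur have sum at most $k/c$.
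So the rank never falls below $r/2$, and the process ends with $U=X$.
At least one step is taken, so $k\ge c$.
Since $|Z(G)|\le q^2$, the final group $X$ has rank $r'=r-O(k)$ and satisfies
\[|X|\text{ divides }|H|,\qquad|H|_{p'}\le q^{O(k^2)}|X|_{p'}.\]

In particular $|G:H|_{p'}$ divides $|G|_{p'}/|X|_{p'}$.
By the order formulas, the latter divides $(q^2-1)\prod_{i=r'}^{r+1}(q^{2i}-1)$, a product of $O(k)$ factors.
This proves (1).
Finally, \eqref{e:delta} gives $\delta(H)\le q^{O(k^2)}\delta(X)\le q^{O(k^2)}\delta(G)$.
As $k^2\le kr\cdot r^{-1/4}$, this proves (2).
\end{proof}

\begin{lemma}\label{lem:classical}
If $Z(G)\le H<G$, then $\mu(G,H)\le|G:H|^{o(1)}/|G:H|_{p'}$.
\end{lemma}

\begin{proof}
Write $|G:H|=q^{kr}$, and consider the integers $q^i-1$ given by Lemma~\ref{lem:index}(1).
Let $\cD$ consist of those $\Phi_d\in\cP$ such that $d>2\sqrt r$ and $d$ divides one of the exponents $i$.
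An integer $i\le4r$ has at most $r^{o(1)}$ divisors, so $|\cD|\le kr^{1/4+o(1)}$.
Put $\pi(\Phi_d)=\pi_d$, and let $\pi$ be the union of these sets.

By \eqref{e:cyclo}, $Q_{\Phi_d}\ge\Phi_d(q)_{\pi_d}/4$.
Since $a(\Phi_d)\le4\sqrt r$, it follows from \eqref{e:hall} and Lemma~\ref{lem:control} that the factor indexed by $\Phi_d$ in Proposition~\ref{prop:main} is at most $r^{O(\sqrt r)}/|G:H|_{\pi_d}$.
By Lemma~\ref{lem:degree} we may take $K=2^{O(\sqrt r)}$.
Hence
\begin{equation}\label{e:pi}
\mu(G,H)\le q^{kr^{3/4+o(1)}}\big/|G:H|_\pi.
\end{equation}

Let $\sigma=\bigcup_{d\le2\sqrt r}\pi_d$.
Every prime divisor of $|G:H|_{p'}$ lies in $\pi\cup\sigma$.
For $d\le4r$ we have $\Phi_d(q)_\sigma\le q^{2\sqrt r}$.
Indeed, if $d\le2\sqrt r$ this holds because $\Phi_d(q)$ divides $q^d-1$, and otherwise $\Phi_d(q)_\sigma\le d\le4r$ by \eqref{e:cyclo}.
So $(q^i-1)_\sigma\le q^{r^{1/2+o(1)}}$ for $i\le4r$, and Lemma~\ref{lem:index}(1) yields
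\[|G:H|_{p'}\le q^{kr^{3/4+o(1)}}|G:H|_\pi.\]
Since $q^{kr^{3/4+o(1)}}=|G:H|^{o(1)}$, the lemma now follows from \eqref{e:pi}.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:all}}
We claim that if $|L|$ is large enough in terms of $\varepsilon$, then every subgroup $H\le L$, of index $n$ say, satisfies
\begin{equation}\label{e:final}
\mu(L,H)\le n^{\varepsilon/2}/n_{p'}\qquad\text{and}\qquad n_p\le n_{p'}\,n^{\varepsilon}.
\end{equation}
This is trivial for $H=L$, so let $H<L$.
By Lemmas~\ref{lem:index}(2) and~\ref{lem:classical}, there is $r_0>8$ such that \eqref{e:final} holds whenever $L$ has rank at least $r_0$.
For rank less than $r_0$, Lemmas~\ref{lem:bounded} and~\ref{lem:ppart} give \eqref{e:final} once $n$ is large.
As $|L|\le n!$, this proves the claim.

The socle $L^\ell$ of $G$ is transitive.
Apply Lemma~\ref{lem:product} to it, and multiply the inequalities \eqref{e:final} for the subgroups $H_1,\dots,H_\ell$.
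We obtain
\[\mu(G,G_\omega)\le|\Omega|^{\varepsilon/2}/|\Omega|_{p'}\qquad\text{and}\qquad|\Omega|_p^2\le|\Omega|^{1+\varepsilon}.\]
Therefore every intersecting subset $S$ satisfies
\[|S|\le\mu(G,G_\omega)|G_\omega||\Omega|\le|G_\omega||\Omega|_p|\Omega|^{\varepsilon/2}\le|G_\omega||\Omega|^{\frac12+\varepsilon},\]
which gives both assertions.
\qed

\end{document}
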